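\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,natbib,booktabs}
\newtheorem{result}{Result}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathcal{B}}

\title{Generalized Linear Models Without an Incidental Parameter Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fixed effects are a standard way to control for unobserved differences between units, but in short panels they usually make maximum likelihood inconsistent. The known exceptions, such as Poisson regression, have been found one at a time. We determine which generalized linear models have consistent slope estimates for all designs and panel lengths. Up to affine changes, they are the Tweedie families with the log link, and the Gaussian and exponential-variance families with the identity link. Every other model has a design in which the bias is of exact order $1/T$ or $1/T^2$ as the panel length $T$ grows. When the dispersion is free to vary, the same list is complete for each single $T\ge2$. We also prove that negative binomial regression with unit dummies is inconsistent for every $T\ge2$, whether its dispersion is known or estimated, and we explain why simulations have found little bias.

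\vspace{0.5em}
\textbf{Keywords:} Incidental parameters; Fixed effects; Generalized linear models; Tweedie distributions; Negative binomial regression
\end{abstract}

\section{Introduction}

Much of the empirical work on panel and grouped data includes a separate intercept for every unit. When each unit is observed only $T$ times, these intercepts are never estimated precisely, and their errors carry over to the slopes. This is the incidental parameter problem (\citealt{neyman1948,lancaster2000}). It can be severe: in a logistic regression with $T=2$, the estimated slope converges to twice the truth (e.g., \citealt{abrevaya1997}). Yet a few models escape it. Apart from linear regression, the best known is Poisson regression, where profiling out the intercept leaves a multinomial likelihood (\citealt{palmgren1981,hausman1984,baker1994,wooldridge1999}).

What has been missing, to our knowledge, is a description of all the exceptions, even among generalized linear models (GLMs). \citet{greene2007} counts Poisson regression among a handful of known cases, and other models have been examined individually, often by simulation (\citealt{greene2004}). Negative binomial regression shows how hard it is to judge in this way. \citet{allison2002} proposed fitting it with unit dummies and found no evidence of bias in the slopes, although it has no multinomial representation.

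Three lines of research come closest to this question. First, large-$T$ expansions give the bias of order $1/T$ (\citealt{cordeiro1991,hahn2004}). That term vanishes for every GLM with a log link, so it cannot tell those models apart. Second, \citet{dhaene2024} study the bias of the profile score, analytically and numerically, in a range of specific models. We claim no novelty for the familiar positive cases, such as gamma or inverse Gaussian regression, taken singly. Third, \citet{weidner2021} show that, in a class of pseudo-likelihood estimators, only the Poisson one is consistent without further restrictions on the distribution of the outcome. They note that others, such as the gamma estimator, can be consistent under stricter assumptions. This leaves open which likelihoods work when they are correctly specified.

Our contribution is an answer to that question for GLMs with an arbitrary smooth link. A model escapes the problem exactly when both its mean and its natural parameter are affine or exponential functions of the index. The positive half extends the multinomial--Poisson argument to models in which the intercept has no sufficient statistic free of the slopes. The negative half carries the bias expansion to second order, where it yields a differential equation with only constant solutions on the real line.

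Section~\ref{sec:class} states the classification and Section~\ref{sec:why} explains it. Section~\ref{sec:nb} turns to negative binomial regression. The appendices contain complete proofs.

\section{Classifying Fixed Effects Models}\label{sec:class}

Let $b$ be the cumulant function of a non-degenerate natural exponential family, finite on an open interval $\Theta$. An outcome with natural parameter $\theta$ and precision $n$ (the reciprocal of the dispersion) has density $\exp\{n[y\theta-b(\theta)]\}$ with respect to a measure that does not depend on $\theta$. Its $j$th cumulant is $b^{(j)}(\theta)/n^{j-1}$. We allow every $n$ for which this law exists. That includes all positive integers, and all $n>0$ if the family is infinitely divisible.

A GLM adds a smooth map $\theta:\mathbb{R}\to\Theta$ with $\theta'>0$, which sends an index $\eta$ to the natural parameter. We write
\[
\ell(y,\eta)=y\theta(\eta)-b(\theta(\eta)),\qquad \mu(\eta)=b'(\theta(\eta)),\qquad I(\eta)=\mu'(\eta)\theta'(\eta).
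\]
We do not assume that $\ell$ is concave in $\eta$.

Units $i=1,\dots,N$ are i.i.d. A \emph{design} consists of a true slope $\beta_0$ and a law with bounded support for the intercept $\alpha_i$ and the regressor matrix $X_i$, whose rows are $x_{i1}^\top,\dots,x_{iT}^\top$. Given these, the outcomes $Y_{it}$ are independent with index $\alpha_i+x_{it}^\top\beta_0$ and precision $n$. The design is \emph{identified} if, for each $\beta\ne\beta_0$, the number $x_{it}^\top(\beta-\beta_0)$ varies with $t$ with positive probability.

Let $\B$ be a compact set with $\beta_0$ in its interior. The fixed effects estimator $\hat\beta$ is any maximizer over $\B$ of $\sum_i m(Y_i;X_i\beta)$, where
\begin{equation}\label{eq:profile}
m(y;\eta_1,\dots,\eta_T)=\sup_{\delta\in\mathbb{R}}\sum_{t=1}^T\ell(y_t,\eta_t+\delta).
\end{equation}
It does not depend on $n$, so it makes no difference whether $n$ is estimated. All limits of $\hat\beta$ are taken as $N\to\infty$ with $T$ fixed.

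\subsection{Shift-Stable Models}

Two functions govern the answer:
\[
a(\eta)=\mu''(\eta)/\mu'(\eta),\qquad c(\eta)=\theta''(\eta)/\theta'(\eta).
\]
We call a GLM \emph{shift-stable} if both are constant. Its variance function $V=\mu'/\theta'$ is then proportional to $e^{(a-c)\eta}$. After affine changes of $y$ and $\eta$, either $\mu=e^\eta$ and $V\propto\mu^p$, or $\mu=\eta$ and $V\propto e^{-c\mu}$. These families are classical, and none exists for $0<p<1$ (\citealt{barlev1986,jorgensen1997}). Table~\ref{tab:list} lists them.

\begin{table}[htb]
\centering
\caption{The Shift-Stable Models}\label{tab:list}
\begin{tabular}{lll}
\toprule
Link & Variance function & Family\\
\midrule
Identity & $1$ & Gaussian\\
Identity & $e^{-c\mu}$, $c\ne0$ & Tilted stable of index one\\
Log & $\mu^p$, $p\le0$ & Tilted extreme stable (Gaussian at $p=0$)\\
Log & $\mu$ & Poisson\\
Log & $\mu^p$, $1<p<2$ & Compound Poisson--gamma\\
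Log & $\mu^2$ & Gamma\\
Log & $\mu^p$, $p>2$ & Tilted positive stable (inverse Gaussian at $p=3$)\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Classification}

One simple design exposes every other model. In the \emph{treatment design}, all units have the same intercept $\alpha$. There is a single regressor, equal to one in the first $T_A=\lfloor T/2\rfloor$ periods and to zero in the other $T_B=T-T_A$.

\begin{result}(Classification)\label{res:main}
\begin{enumerate}
\item[(a)] In a shift-stable GLM, $\hat\beta\to\beta_0$ almost surely for every $T\ge2$, every precision and every identified design.
\item[(b)] Take any other GLM. Put $j=1$ if $a$ is not constant, and $j=2$ if it is. There are $\alpha$ and $\beta_0$ with the following property. For each $\B$ there are $C_1,C_2,L_0>0$ such that, whenever $T\ge2$ and $nT\ge L_0$, the treatment design gives almost surely
\[
\frac{C_1}{(nT)^j}\le\liminf_{N\to\infty}|\hat\beta-\beta_0|\le\limsup_{N\to\infty}|\hat\beta-\beta_0|\le\frac{C_2}{(nT)^j}.
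\]
\end{enumerate}
\end{result}

Result~\ref{res:main} can be read in two ways. For any one $T\ge2$, the estimator is consistent at all precisions and in all identified designs if and only if the model is shift-stable. For any one precision, it is consistent in all identified designs either for every $T\ge2$ or for only finitely many $T$, and the first case is exactly the shift-stable one.

\section{Explaining the Classification}\label{sec:why}

\subsection{Consistency Beyond the Poisson Model}

For a Tweedie model with $p\notin\{1,2\}$, the intercept can be profiled out explicitly. With $\mu_t=e^{\eta_t}$,
\begin{equation}\label{eq:closed}
m(y;\eta)=\frac{1}{(1-p)(2-p)}\Big(\sum_t y_t\mu_t^{1-p}\Big)_+^{2-p}\Big(\sum_t\mu_t^{2-p}\Big)^{p-1}.
\end{equation}
This takes the place of the multinomial likelihood. However, the weighted total in Equation~\ref{eq:closed} depends on the slopes, so we cannot remove the intercept by conditioning on a fixed statistic.

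Instead, we condition on a different total at each candidate value of $\beta$. In a shift-stable model, the fitted intercept depends on the data only through a weighted mean of the standardized residuals. Conditioning on weighted sums of two residuals then shows that the expected profile likelihood strictly decreases along every ray from the truth. Appendix~\ref{app:suff} gives the argument, which treats all rows of Table~\ref{tab:list} together and needs no concavity.

\subsection{Bias at the First and Second Order}

For the converse, Appendix~\ref{app:nec} expands the limit of $\hat\beta$ in the treatment design. The first term of the bias is
\[
\frac{a(\alpha)-a(\alpha+\beta_0)}{2n[T_AI(\alpha+\beta_0)+T_BI(\alpha)]}.
\]
It vanishes identically exactly when $a$ is constant, that is, when the link is the identity or a logarithm up to affine changes. The family plays no role in this condition.

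The family enters at the next order. If $a$ is constant, the leading term of the bias is
\begin{equation}\label{eq:local}
\frac{1}{(nT)^2}\left[\frac{(cc')'(\alpha)-c(\alpha)^2c'(\alpha)}{2I(\alpha)^2}\,\beta_0+O(\beta_0^2)\right].
\end{equation}
Consistency therefore requires $(cc')'=c^2c'$. This equation has non-constant solutions on intervals, but none extends to the whole line. Since the intercept is unrestricted, $c$ must be constant.

\section{Exploring Negative Binomial Regression}\label{sec:nb}

Consider counts with mean $\mu=e^\eta$ and variance $\mu+\phi\mu^2$, where $\phi>0$. For known $k=1/\phi$, this is a GLM with $n=1$, $a=1$ and $c=-\mu/(k+\mu)$. It is not shift-stable. Substituting into Equation~\ref{eq:local} shows that the relative bias, to leading order in $1/T$ and $\beta_0$, is
\[
\frac{1}{T^2(k+\mu)^2}.
\]
This expression is one percent at $T=2$ and $k+\mu=5$, which helps to explain why simulations detect so little.

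Result~\ref{res:main} does not settle this model for short panels, because its precision is fixed. Nor does it cover the estimation of $\phi$, which changes the estimating equation for the slopes. Appendix~\ref{app:nb} closes both gaps by studying rare events.

\begin{result}(Negative Binomial Regression)\label{res:nb}
Fix any $T\ge2$, any true dispersion $\phi_0>0$ and any $\beta_0\ne0$.
\begin{enumerate}
\item[(a)] If $\phi_0$ is known, then $\liminf|\hat\beta-\beta_0|>0$ almost surely in the treatment design, for all $\alpha$ outside a set with no finite accumulation point. For all sufficiently negative $\alpha$, the bias is away from zero.
\item[(b)] If $\phi$ is estimated jointly with $\beta$ over an interval $[0,\bar\phi]$ containing $\phi_0$, where $\phi=0$ is the Poisson model, there is an identified design in which $\liminf|\hat\beta-\beta_0|>0$ almost surely.
\end{enumerate}
\end{result}

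\section{Conclusion}

We have identified the GLMs in which fixed effects never make the slopes inconsistent. Poisson regression belongs to a continuum of such models, which includes the compound Poisson--gamma regressions used for non-negative outcomes with exact zeros. Negative binomial regression lies outside this class, although its bias is only of second order.

Some questions remain. For a general model with fixed precision, we do not rule out consistency at finitely many small values of $T$. Our positive result assumes a correctly specified distribution, so it does not share the robustness of the Poisson estimator. Finally, we have not studied standard errors or likelihoods outside the exponential family.

\appendix

\section{The Limit of the Estimator}\label{app:limit}

This appendix reduces consistency to a question about $M(\beta)=\E\,m(Y_i;X_i\beta)$. We use the following uniform law of large numbers (\citealt{jennrich1969}): averages of i.i.d.\ random continuous functions on a compact set converge uniformly to their mean, almost surely, if the functions have an integrable envelope. Write $\ell^*(y)=\sup_\eta\ell(y,\eta)$.

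\begin{result}(Regularity of the Profile Likelihood)\label{res:reg}
In any GLM:
\begin{enumerate}
\item[(a)] If $Y$ has index $\eta$ and precision $n$, then $\Pr\{n[\ell^*(Y)-\ell(Y,\eta)]>x\}\le2e^{-x}$. In particular, $\ell^*(Y)$ has all moments.
\item[(b)] In any design, $M$ is finite and continuous on $\B$. Almost surely, every limit point of $\hat\beta$ maximizes $M$ over $\B$.
\end{enumerate}
\end{result}

\begin{proof}
For $\zeta>\eta$, the likelihood ratio $\exp\{n[\ell(Y,\zeta)-\ell(Y,\eta)]\}$ has mean one and increases in $Y$. The event that it exceeds $e^x$ is thus an open upper half-line of probability at most $e^{-x}$. These half-lines are nested, so their union obeys the same bound. Treating $\zeta<\eta$ in the same way gives (a).

For (b), note that
\begin{equation}\label{eq:env}
\sum_t\ell(y_t,\eta_t)\le m(y;\eta)\le\sum_t\ell^*(y_t).
\end{equation}
With (a) and the bounded support of the design, this gives an integrable envelope.

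The derivative $\partial_\eta\ell=\theta'(\eta)(y-\mu(\eta))$ changes sign at most once. Hence, when $\ell^*(y)<\infty$, the function $\ell(y,\cdot)$ has limits in $[-\infty,\infty)$ at both ends of the line. The sum in Equation~\ref{eq:profile} therefore extends continuously to $(\eta,\delta)\in\mathbb{R}^T\times[-\infty,\infty]$, with values in $[-\infty,\infty)$. Its maximum over the compact range of $\delta$ is continuous in $\eta$. The uniform law of large numbers now gives (b).
\end{proof}

\section{Consistency in Shift-Stable Models}\label{app:suff}

This appendix proves Result~\ref{res:main}(a). It suffices to consider one unit with a fixed true index vector $\eta^0\in\mathbb{R}^T$. We write $\E_0$ for expectation under $\eta^0$, and $\E_\eta$ for expectation when the true index vector is $\eta$. Let $e_r(\delta)=\int_0^\delta e^{rx}dx$.

\begin{result}(Monotonicity Along Rays)\label{res:ray}
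In a shift-stable GLM, $M_0(\eta)=\E_0\,m(Y;\eta)$ is continuously differentiable. If $d=\eta-\eta^0$ is not a constant vector, then $\sum_td_t\,\partial_tM_0(\eta)<0$.
\end{result}

\begin{proof}
We may change $y$ and $\eta$ affinely, add a function of $y$ to $\ell$, and move a positive factor from $\ell$ into $n$. We may thus assume that $\theta'=e^{c\eta}$, and that either $\mu=\eta$ (so $a=0$) or $\mu=e^\eta$ (so $a=1$ and $c=1-p$).

\emph{The profile score.} Let a subscript $t$ denote evaluation at $\eta_t$, and put
\[
R_t=\frac{Y_t-\mu_t}{\mu'_t},\qquad I_+=\sum_tI_t,\qquad \bar R=\frac{1}{I_+}\sum_tI_tR_t.
\]
Since $\mu(\eta_t+\delta)=\mu_t+\mu_t'e_a(\delta)$ and $\theta'(\eta_t+\delta)=\theta'_te^{c\delta}$,
\[
\partial_\delta\ell(Y_t,\eta_t+\delta)=I_te^{c\delta}[R_t-e_a(\delta)].
\]
The maximizing $\delta$ therefore solves $e_a(\delta)=\bar R$, or equals $-\infty$ if $a=1$ and $\bar R\le-1$. It follows that
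\begin{equation}\label{eq:score}
\partial_tm(Y;\eta)=I_t\,g(\bar R)(R_t-\bar R),
\end{equation}
where $g(r)=e^{cr}$ if $a=0$, and $g(r)=(1+r)^c\,1\{r>-1\}$ if $a=1$.

We check Equation~\ref{eq:score} at the boundary, and show that it has an integrable envelope for $\eta$ in compact sets. There are three cases.
\begin{itemize}
\item Let $a=0$. There is no boundary, and $g(\bar R)\le C\sum_te^{cY_t}$. For $c\ne0$ we may take $\ell=e^{c\eta}[(y-\eta)/c+1/c^2]$, so that $e^{cy}=c^2\ell^*(y)$. This has all moments by Result~\ref{res:reg}(a).
\item Let $a=1$ and $c>0$. Equation~\ref{eq:closed} is continuously differentiable, because $2-p>1$. Its derivative is Equation~\ref{eq:score}, which grows polynomially in $Y$.
\item Let $a=1$ and $c\le0$. Then $\theta(\eta)\to-\infty$ as $\eta\to-\infty$, while the mean stays positive, so $Y_t\ge0$ almost surely. Since $I_+(1+\bar R)=\sum_tY_t\mu_t^c$, the boundary occurs only when all $Y_t$ vanish, and then $m$ is constant in $\eta$. Otherwise the score is at most $C(\sum_tY_t)^{1+c}$ in absolute value. This is integrable for $c\ge-1$. For $c<-1$ we use $(\sum_tY_t)^{1+c}\le Y_1^{1+c}=c(1+c)\ell^*(Y_1)$ and Result~\ref{res:reg}(a).
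\end{itemize}
Thus $M_0$ is continuously differentiable, and
\[
\partial_tM_0=I_tH_t,\qquad H_t=\E_0[g(\bar R)(R_t-\bar R)],\qquad\sum_tI_tH_t=0.
\]

\emph{Conditioning on a total.} Fix $s\ne t$, and let $W=I_sR_s+I_tR_t$ and $\Delta=R_t-R_s$. Moving the index of $Y_t$ from $\eta_t$ to $\eta_t+\delta$ tilts its law by $\exp\{ne_c(\delta)I_tR_t\}$. It also gives $R_t$ the mean $e_a(\delta)$, which does not depend on $t$. Hence $\E_\eta[\Delta e^{uW}]=0$ for all $u$ in the open interval $ne_c(\mathbb{R})$. By uniqueness of Laplace transforms,
\begin{equation}\label{eq:bridge}
\E_\eta[\Delta\mid W]=0.
\end{equation}
This is an instance of the linear bridge property of L\'evy processes (\citealt{mansuy2005}).

Now suppose that $d_t<d_s$. The law of $(Y_s,Y_t)$ under $\eta^0$ is its law under $\eta$ tilted by $\exp\{u_sI_sR_s+u_tI_tR_t\}$, where $u_r=ne_c(-d_r)$. This factor is a function of $W$ times $e^{\lambda\Delta}$, with $\lambda=(u_t-u_s)I_sI_t/(I_s+I_t)>0$. By Equation~\ref{eq:bridge},
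\[
\E_0[\Delta\mid W]=\frac{\E_\eta[\Delta(e^{\lambda\Delta}-1)\mid W]}{\E_\eta[e^{\lambda\Delta}\mid W]}\ge0.
\]
The variable $\bar R$ depends only on $W$ and on the other outcomes, which are independent of $(Y_s,Y_t)$. Therefore
\[
H_t-H_s=\E_0\big[g(\bar R)\,\E_0(\Delta\mid W)\big]\ge0.
\]
Equality would force $\Delta=0$ almost surely on $\{g(\bar R)>0\}$. If $a=0$, this event is the whole space, and $Y_s,Y_t$ are independent and non-degenerate. If $a=1$, it contains the event that all outcomes are positive. Given that event, $Y_s$ and $Y_t$ are independent, and they are non-degenerate because their support is unbounded above. Thus $H_t>H_s$.

Finally, $\sum_tI_tH_t=0$ gives
\[
\sum_td_t\,\partial_tM_0=\frac1{I_+}\sum_{s<t}I_sI_t(d_t-d_s)(H_t-H_s)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}(a)]
Integrating along the ray gives $M_0(\eta^0+d)<M_0(\eta^0)$ for non-constant $d$. Equality holds for constant $d$. Take $d=X_i(\beta-\beta_0)$ and average over an identified design. Then $\beta_0$ is the unique maximizer of $M$, and Result~\ref{res:reg}(b) applies.
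\end{proof}

\section{Inconsistency in All Other Models}\label{app:nec}

This appendix proves Result~\ref{res:main}(b). Fix $\alpha$, $\beta_0$ and $\B$ in the treatment design. Put $L=nT$, $\eta_A=\alpha+\beta_0$, $\eta_B=\alpha$ and $f_h=T_h/T$ for $h\in\{A,B\}$. Note that $f_A\in[1/3,1/2]$. On $\mu$, $a$, $c$ and $I$, a subscript $h$ denotes evaluation at $\eta_h$. Define the following functions of a common shift $\delta$:
\[
\omega_h(\delta)=\frac1{f_h\,\mu'_h\,\theta'(\eta_h+\delta)},\quad\omega=\omega_A+\omega_B,\quad w=\frac{\omega_B}{\omega},\quad\bar w=1-w,\quad\gamma=\frac{\omega'}{\omega}.
\]
When no argument is shown, they and their derivatives are evaluated at $\delta=0$. In particular,
\begin{equation}\label{eq:wg}
\omega_h=\frac1{f_hI_h},\qquad\gamma=-(\bar wc_A+wc_B),\qquad w'=w\bar w(c_A-c_B).
\end{equation}
The last two identities also hold at any $\delta$, with $c_h$ replaced by $c(\eta_h+\delta)$.

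\begin{result}(Expansion of the Bias)\label{res:exp}
As $L\to\infty$, uniformly over $T\ge2$ and $n$, every maximizer $\beta^*$ of $M$ over $\B$ satisfies
\[
\beta^*-\beta_0=\frac{\omega w\bar w\,(a_B-a_A)}{2L}+o(L^{-1}).
\]
If $a$ is constant, then
\[
\beta^*-\beta_0=-\frac{\omega^2w\bar w}{2L^2}\big[\gamma^2w'+(\gamma w')'\big]+o(L^{-2}).
\]
\end{result}

\begin{proof}
All bounds below are uniform in $f_A\in[1/3,1/2]$. The group means $\bar Y=(\bar Y_A,\bar Y_B)$ are independent with precisions $Lf_A$ and $Lf_B$. We have $M(\beta)=T\,\E F(\bar Y;\beta)$, where
\[
F(y;\beta)=\sup_\delta\{f_A\ell(y_A,\alpha+\beta+\delta)+f_B\ell(y_B,\alpha+\delta)\}.
\]

\emph{Localization.} Let $U$ be a small closed box around $y^0=(\mu_A,\mu_B)$. For $y\in U$, each summand in $F$ rises to a single peak in $\delta$ and then falls. The supremum is attained between the two peaks, so $F$ is continuous in $(y,\beta,f_A)$ for $y\in U$ and $\beta\in\B$. The function $F(y^0;\cdot)$ is uniquely maximized at $\beta_0$, the only value at which the peaks coincide.

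For $\beta$ in a small interval $\B_0$ around $\beta_0$, both peaks are near zero, where the sum has a negative second derivative. By the implicit function theorem, $F$ is smooth on $U\times\B_0$. Also $\partial_\beta^2F(y^0;\beta_0)=-1/\omega$.

Chernoff's inequality gives $\Pr(\bar Y\notin U)\le Ce^{-\kappa L}$ for some $\kappa>0$. By Equation~\ref{eq:env} and Result~\ref{res:reg}(a), $\sup_{\B}|F(\bar Y;\beta)|$ has a bounded second moment. Thus $M/T$ differs from $\tilde M(\beta)=\E[F(\bar Y;\beta)1\{\bar Y\in U\}]$ by an exponentially small amount, uniformly on $\B$. Since $\tilde M-F(y^0;\cdot)\to0$ uniformly, $\beta^*\to\beta_0$.

Similarly, $\tilde M''-\partial_\beta^2F(y^0;\cdot)\to0$ uniformly on $\B_0$. After shrinking $\B_0$, the function $\tilde M$ is therefore strongly concave there for large $L$. Put $\psi=\partial_\beta F(\bar Y;\beta_0)$ and $\Phi=\tilde M'(\beta_0)=\E[\psi1\{\bar Y\in U\}]$, which tends to zero. The maximizer of $\tilde M$ on $\B_0$ is $\beta_0+(1+o(1))\omega\Phi$. Strong concavity puts $\beta^*$ within an exponentially small distance of it. Hence
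\begin{equation}\label{eq:star}
\beta^*-\beta_0=(1+o(1))\,\omega\Phi+O(L^{-3}).
\end{equation}

\emph{Moments.} Let $\varepsilon_h=(\bar Y_h-\mu_h)/\mu_h'$. It has mean zero, variance $\omega_h/L$ and third cumulant $\omega_h^2(a_h-c_h)/L^2$. Its $j$th cumulant is $O(L^{1-j})$. Put $Z=w\varepsilon_A+\bar w\varepsilon_B$ and $D=\varepsilon_A-\varepsilon_B$. Then
\[
\E ZD=0,\qquad\E Z^2=\omega w\bar w/L,\qquad\E D^2=\omega/L.
\]
We evaluate $\Phi$ by Taylor expansion of $\psi$ in $\varepsilon$, writing $O_j$ for terms of order $|\varepsilon|^j$. Monomials of degrees three and four have expectation $O(L^{-2})$. Those of degree five, and the remainder $O_6$, contribute $O(L^{-3})$. Removing the indicator of $U$ from a polynomial costs an exponentially small amount.

\emph{First order.} The score of group $h$ at shift $\delta$ is
\[
S_h(\delta)=\frac{1}{\omega_h(\delta)}\left[\varepsilon_h-\frac{\mu(\eta_h+\delta)-\mu_h}{\mu_h'}\right].
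\]
At the maximizer $\hat\delta=Z+O_2$ we have $\psi=S_A(\hat\delta)=-S_B(\hat\delta)$, and
\[
\omega_hS_h(\hat\delta)=(\varepsilon_h-\hat\delta)(1+c_h\hat\delta)-\tfrac12a_h\hat\delta^2+O_3.
\]
Subtract the equation for $B$ from that for $A$, using $\varepsilon_A-Z=\bar wD$ and $\varepsilon_B-Z=-wD$. This gives
\[
\omega\psi=D-\gamma ZD+\tfrac12(a_B-a_A)Z^2+O_3.
\]
Taking expectations and using Equation~\ref{eq:star} proves the first claim.

\emph{Second order.} Let $a$ be constant, and put $x=e_a(\delta)$. Then $S_h=(\varepsilon_h-x)/\omega_h(\delta)$. At the maximizer, exactly,
\[
\hat x=Z+[w(\hat\delta)-w]D,\qquad\omega\psi=D\,G(\hat\delta),\qquad G(\delta)=\omega(0)/\omega(\delta).
\]
Let $G_j$ and $w_j$ be the $j$th derivatives with respect to $x$ at zero. Since $d/dx=e^{-a\delta}d/d\delta$,
\[
G_1=-\gamma,\qquad G_2=\gamma^2-\gamma'+a\gamma,\qquad w_1=w',\qquad w_2=w''-aw'.
\]
Iterating the equation for $\hat x$ gives $\hat x=Z+w_1ZD+w_1^2ZD^2+\frac12w_2Z^2D+O_4$. Hence
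\begin{align*}
\omega\psi={}&D+G_1\big(ZD+w_1ZD^2+w_1^2ZD^3+\tfrac12w_2Z^2D^2\big)\\
&+G_2\big(\tfrac12Z^2D+w_1Z^2D^2\big)+\tfrac16G_3Z^3D+O_5.
\end{align*}
Put $Q=\omega^2w\bar w/L^2$. The cumulants above and Equation~\ref{eq:wg} give
\[
\E ZD^2=Q(a+\gamma),\qquad\E Z^2D=-Qw',\qquad\E Z^2D^2=Q+O(L^{-3}).
\]
Both $\E ZD^3$ and $\E Z^3D$ are $O(L^{-3})$, because $\E ZD=0$. Therefore
\begin{align*}
\omega\Phi&=Q\big[-\gamma w'(a+\gamma)-\tfrac12\gamma(w''-aw')+\tfrac12w'(\gamma^2-\gamma'+a\gamma)\big]+O(L^{-3})\\
&=-\tfrac12Q\big[\gamma^2w'+(\gamma w')'\big]+O(L^{-3}).
\end{align*}
Equation~\ref{eq:star} proves the second claim.
\end{proof}

The remaining step shows that the second coefficient cannot vanish identically by accident.

\begin{result}(Rigidity)\label{res:ode}
If a smooth function $c$ satisfies $(cc')'=c^2c'$ on all of $\mathbb{R}$, then $c$ is constant.
\end{result}

\begin{proof}
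The function $z=cc'$ solves the linear equation $z'=cz$, so it vanishes everywhere or nowhere. In the first case $c^2$ is constant, and so is $c$.

In the second case $c$ has no zero. Replacing $c(\eta)$ by $-c(-\eta)$ if necessary, assume that $c>0$. If $z<0$, then $z'<0$. Thus $(c^2/2)'=z\le z(0)<0$ for $\eta\ge0$, and $c^2$ eventually becomes negative.

If $z>0$, then $c$ increases. Integrating the equation gives $z=c^3/3+K$ for a constant $K$. For $\eta\ge0$,
\[
-(1/c)'=z/c^3=\tfrac13+K/c^3\ge\min\{\tfrac13,\;z(0)/c(0)^3\}>0,
\]
so $1/c$ eventually becomes negative. Both possibilities are contradictions.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:main}(b)]
If $a$ is not constant, choose $\alpha$ and $\beta_0$ with $a_A\ne a_B$. Otherwise $c$ is not constant, and Result~\ref{res:ode} gives an $\alpha$ at which $(cc')'\ne c^2c'$. As $\beta_0\to0$, Equation~\ref{eq:wg} gives
\[
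w'(\delta)=\beta_0f_Af_B\,c'(\alpha+\delta)+O(\beta_0^2),\qquad\gamma(\delta)=-c(\alpha+\delta)+O(\beta_0).
\]
These expansions may be differentiated in $\delta$, and they are uniform in $f_A$. Thus
\[
\gamma^2w'+(\gamma w')'=-\beta_0f_Af_B\,[(cc')'-c^2c'](\alpha)+O(\beta_0^2).
\]
Since $w\to f_A$ and $\omega\to1/(f_Af_BI(\alpha))$, this yields Equation~\ref{eq:local}. Fix a sufficiently small $\beta_0\ne0$.

In either case, the relevant coefficient in Result~\ref{res:exp} is bounded away from zero and infinity, uniformly in $f_A$. Result~\ref{res:reg}(b) completes the proof.
\end{proof}

\section{The Negative Binomial Model}\label{app:nb}

This appendix proves Result~\ref{res:nb}. We first find the sign of the expected profile score when events are rare. The fitted dispersion $\phi=1/k$ is allowed to differ from the true one.

\begin{result}(The Score for Rare Events)\label{res:rare}
Consider the treatment design with any $T_A,T_B\ge1$ and $\beta_0\ne0$, and put $\lambda=e^\alpha$. As $\lambda\to0$,
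\[
\partial_\beta M(\beta_0)=\lambda\,\chi(k)+O(\lambda^2),
\]
uniformly in $k>0$. The function $\chi$ is continuous and has the strict sign of $\beta_0$.
\end{result}

\begin{proof}
Exchanging the groups if necessary, assume that $r=e^{\beta_0}>1$. Let $Y_A,Y_B$ be the group totals, and put $K_h=kT_h$. The score of one observation is $y-(y+k)\pi$, where $\pi=\mu/(k+\mu)$. The profile score is zero when all counts vanish. Otherwise it is
\[
S(Y_A,Y_B)=Y_A-(Y_A+K_A)\hat\pi_A=(Y_B+K_B)\hat\pi_B-Y_B,
\]
where the odds of $\hat\pi_A$ are $r$ times those of $\hat\pi_B$. At every $\beta$ we have $|S|\le Y_A+Y_B$, which justifies differentiating under the expectation.

Let $u=S(1,0)$ and $v=-S(0,1)$. Both are continuous in $k$. Solving for the fitted odds gives
\[
r=\frac{(1-u)(K_B-u)}{u(K_A+u)},\qquad r=\rho(v):=\frac{v(K_B+v)}{(K_A-v)(1-v)},
\]
with $0<u<\min(1,K_B)$ and $0<v<\min(1,K_A)$. The totals $(1,0)$ and $(0,1)$ have probabilities $T_Ar\lambda+O(\lambda^2)$ and $T_B\lambda+O(\lambda^2)$. Larger totals contribute $O(\lambda^2)$ to $\E|S|$. The expansion therefore holds with
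\[
\chi=T_B(z-v),\qquad z=K_Aru/K_B.
\]

We must show that $z>v$. This is clear if $z\ge\min(1,K_A)$. Otherwise, since $\rho$ is increasing on $(0,\min(1,K_A))$, it suffices to show that $\rho(z)>r$. The equation for $u$ rearranges to
\[
K_AK_B(1-u-z)=K_Bzu+K_Au(1-u)>0.
\]
Using this identity and $K_Bz=K_Aru$,
\begin{align*}
K_Au(K_B+z)-K_B(K_A-z)(1-z)&=(K_Bz-K_Au)(1-u-z)\\
&=K_Au(r-1)(1-u-z)>0.
\end{align*}
This says that $\rho(z)>K_Bz/(K_Au)=r$.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:nb}]
For (a), the log-likelihood is concave in the index, so $M$ is concave. For sufficiently negative $\alpha$, Result~\ref{res:rare} places all its maximizers beyond $\beta_0$, on the side away from zero.

The score $S$ does not depend on $\alpha$. Write $\pi_A,\pi_B$ for the true values of $\pi$. Then $\E S$ equals $(1-\pi_A)^{K_A}(1-\pi_B)^{K_B}$ times a power series in $(\pi_A,\pi_B)$ with polynomially bounded coefficients. So $M'(\beta_0)$ is real-analytic in $\alpha$ and is not identically zero. Its zeros have no finite accumulation point, and for every other $\alpha$ the point $\beta_0$ does not maximize $M$. Result~\ref{res:reg}(b) gives (a).

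For (b), let $m$ denote the full log-probability, maximized over the intercept. Let half of the units have all regressors zero and intercept $\alpha_1$. Let the other half follow the treatment design with intercept $\log\lambda$. The population criterion is $\frac12M_1(\phi)+\frac12M_2(\beta,\phi)$.

We have $m=0$ when all counts vanish. Otherwise, evaluating at intercept zero shows that $-C(\sum_ty_t)^2\le m\le0$, uniformly on $\B\times[0,\bar\phi]$. For $y\ne0$, the equation $\sum_t(y_t-\hat\mu_t)/(1+\phi\hat\mu_t)=0$ keeps the fitted means within a constant factor of the sample mean, because the weights have bounded ratios. So $m$ is continuous in $(\beta,\phi)$, and the uniform law of large numbers applies. The same bound shows that $\sup|M_2|=O(\lambda)$.

Put $\mu=e^{\alpha_1}$. The entropy of a count with mean $\mu$ is at most that of a geometric variable, so $M_1(\phi_0)\ge-T[1+\log(1+\mu)]$. Comparing the Poisson fit with the saturated Poisson fit gives
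\[
M_1(0)\le-\E\sum_tY_t\log(Y_t/\bar Y),
\]
where $\bar Y$ is the unit's sample mean. The sum is non-negative, continuous and homogeneous of degree one. As $\mu\to\infty$, the variables $Y_t/\mu$ converge in law to independent gamma variables. By Fatou's lemma, $M_1(0)\le-\kappa\mu$ for some $\kappa>0$ and all large $\mu$.

We may therefore fix $\alpha_1$ with $M_1(0)<M_1(\phi_0)$. By continuity, there is an $\epsilon>0$ such that $\max_{\phi\le\epsilon}M_1(\phi)<M_1(\phi_0)$. For small $\lambda$, no maximizer of the criterion has $\phi\le\epsilon$. For small $\lambda$, Result~\ref{res:rare} also gives $\partial_\beta M_2(\beta_0,\phi)\ne0$ for all $\phi\in[\epsilon,\bar\phi]$. Hence no maximizer has $\beta=\beta_0$. The set of maximizers is compact and almost surely contains every limit point of the estimator, which proves (b).
\end{proof}

\end{document}
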